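\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\C{{\mathbb C}}
\newcommand\id{{\rm id}}
\newcommand\Tr{{\rm Tr}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Ergodic Actions from Solutions of the Conjugate Equations without Duality Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Pinzari and Roberts associated ergodic actions of the quantum groups $A_u(Q)$ and $B_u(Q)$ with solutions of the conjugate equations in a tensor $C^*$--category. We give a short proof that starts from the defining relations of these quantum groups and uses neither Tannaka--Krein duality nor a decomposition into irreducibles. Positivity of the invariant state is reduced to the fact that a compression of a positive operator is positive. We also show that their supplementary statement on quantum multiplicities fails under its stated hypothesis, and prove it for standard solutions.
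\end{abstract}

\section{Introduction}

In an ergodic action of a compact group on a unital $C^*$--algebra, no irreducible representation occurs more often than its dimension \cite{HLS}. For compact quantum groups, Boca obtained the quantum dimension as a bound \cite{Boca}. Bichon, De Rijdt and Vaes showed that the ordinary dimension can really be exceeded, by adapting Woronowicz's duality theorem \cite{WTK} so that it produces actions \cite{BRV}.

Pinzari and Roberts extended this duality to all ergodic actions \cite{PRdual}. In \cite{PR} they used it to show that a normalized solution of the conjugate equations for an object $x$ of a tensor $C^*$--category gives an ergodic action of $A_u(Q)$, or of $B_u(Q)$ in the self-conjugate case, whose spectral spaces are the spaces of arrows from the unit to tensor products of $x$ and $\overline x$.

The ingredients of their proof have since been shortened. The quickest route we know in the literature combines three theorems. The first is Banica's description of the intertwiners of the two quantum groups \cite{Banica0}, \cite{Banica}, for which Malacarne has given a direct proof \cite{Mal}. The second is the universal property of the resulting categories, see \cite[Section 1]{DCY2} for the self-conjugate case. The third is the reconstruction of an action from a functor, in the form given by Neshveyev \cite{Nesh} or by De Commer and Yamashita \cite{DCY}. Reconstruction is the longest part. It passes to a complete set of irreducibles, obtains positivity from orthogonality relations, and then completes an algebraic action.

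Our aim is to prove the existence theorems of \cite{PR} without any of these results. We work with words in $x$ and $\overline x$ throughout. The main point is Lemma \ref{pos}: the matrix that governs positivity of the invariant functional acts, in a faithful representation, as a compression of a positive operator. This lemma involves no quantum group, so it can be used twice. Applied to $x$, it gives the $C^*$--algebra. Applied to $\C^n$, it gives a state on the quantum group, and averaging with this state yields ergodicity and all the spectral spaces in one step. The Haar state and Banica's description of the intertwiners come out as by-products.

The algebra, its involution and its invariant functional are those of \cite[Section 4]{PR}; only the proof is new. The graded algebra from which we start has counterparts in \cite{Nesh} and \cite{Mal}, and Freslon, Taipe and Wang \cite{FTW} present ergodic actions using tensor powers alone. Lemma \ref{functor} is the usual Temperley--Lieb reduction, cf.\ \cite[Theorem 7.1]{PR}, followed by a positivity argument familiar from planar algebras. The identity behind Lemma \ref{pos} is modelled on the relation $eSe=E(S)e$ of Jones's basic construction \cite{Jones}. Describing the Haar state by projections onto invariant vectors goes back to \cite{Wcmp} and underlies the Weingarten formula of \cite{BC}.

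The results in question are Theorems 3.1 and 3.2 of \cite{PR}. Their existence statements are proved here in full. Their clause on quantum multiplicities is false as stated, and we prove it under the hypothesis that the argument in \cite{PR} actually uses. Theorem 3.3 of \cite{PR}, the auxiliary construction from two quasitensor functors, is bypassed and not reproved.

Section 2 fixes definitions and Section 3 contains the statements. The existence proof occupies Sections 4 to 6, which treat in turn the diagrams, the $C^*$--algebra and the action. Quantum multiplicities, with the counterexample, are left to Section 7.

\section{Preliminaries}

Inner products are linear in the second variable, and a vector $\xi\in H$ is also regarded as an operator $\C\to H$. The symbol $(e_i)$ denotes the canonical basis of $\C^n$, the product basis of a tensor power of $\C^n$, or an orthonormal basis of whichever space is at hand.

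\medskip\noindent{\bf 2.1 The quantum groups}\medskip

A unitary representation of a compact quantum group $(\cQ,\Delta)$ on a finite dimensional Hilbert space $H_U$ is a unitary matrix $U=(U_{ik})$ over $\cQ$ with $\Delta(U_{ik})=\sum_lU_{il}\otimes U_{lk}$. We also view it as the map $e_k\mapsto\sum_ie_i\otimes U_{ik}$. The coefficients of $U\otimes V$ are the products $U_{ik}V_{lm}$, and $(U,V)$ is the space of intertwiners. A unitary representation $\overline U$ is \emph{conjugate} to $U$ through an invertible antilinear map $j:H_U\to H_{\overline U}$ if
\begin{equation}\label{conjrep}
\overline U\circ j=(j\otimes{}^*)\circ U .
\end{equation}
Let $c$ be complex conjugation of coordinates and put $U^c=(U_{ik}^*)$. For $j=Fc$, equation \eqref{conjrep} reads $\overline U=FU^cF^{-1}$.

The $C^*$--algebras of $B_u(Q)$ and $A_u(Q)$ are the universal ones generated by the entries of a unitary $n\times n$ matrix $u$, the defining representation, subject to one further condition \cite{VDW}, \cite{Wang}. For $B_u(Q)$ the condition is $u=Q^*u^c(Q^*)^{-1}$. For $A_u(Q)$, with $Q>0$, it is that $\overline u:=Q^{1/2}u^cQ^{-1/2}$ be unitary.

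\medskip\noindent{\bf 2.2 Ergodic actions and spectral spaces}\medskip

An action on a unital $C^*$--algebra $\cC$ is a unital $^*$--homomorphism $\delta:\cC\to\cC\otimes\cQ$ such that $(\delta\otimes\id)\delta=(\id\otimes\Delta)\delta$ and $\delta(\cC)(I\otimes\cQ)$ spans a dense subspace. It is \emph{ergodic} if only scalars satisfy $\delta(b)=b\otimes I$. Put
$$L_U=\{T:H_U\to\cC\ \text{linear}:\ \delta\circ T=(T\otimes\id)\circ U\}.$$
For an ergodic action, the \emph{spectral space} of $U$ is the conjugate vector space $\overline L_U$ with inner product $\langle\overline T,\overline{T'}\rangle I=\sum_iT(e_i)T'(e_i)^*$. An intertwiner $f\in(U,V)$ induces the map $\overline L_f:\overline T\mapsto\overline{T\circ f^*}$ from $\overline L_U$ to $\overline L_V$.

Spectral spaces are finite dimensional \cite{Boca}. Any $j$ as in \eqref{conjrep} defines an invertible antilinear map $J:L_U\to L_{\overline U}$ by $(JT)(j\xi)=T(\xi)^*$. If $s_1,\dots,s_\ell$ are its singular values, then
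\begin{equation}\label{sing}
\Tr(J^*J)\,\Tr((J^*J)^{-1})=\ell^2+\sum_{i<k}(s_i/s_k-s_k/s_i)^2 .
\end{equation}
Following \cite{BRV} and \cite{PR}, the \emph{quantum multiplicity} $m(U)$ is the square root of the infimum of \eqref{sing} over all choices of $\overline U$ and $j$.

\medskip\noindent{\bf 2.3 The conjugate equations}\medskip

Tensor $C^*$--categories are strict and their unit $\iota$ satisfies $(\iota,\iota)=\C$, where $(y,z)$ denotes the arrows from $y$ to $z$. Thus $(\iota,y)$ is a Hilbert space. The conjugate equations for $R\in(\iota,\overline x\otimes x)$ and $\overline R\in(\iota,x\otimes\overline x)$ are
$$(\overline R^*\otimes1_x)\circ(1_x\otimes R)=1_x,\qquad (R^*\otimes1_{\overline x})\circ(1_{\overline x}\otimes\overline R)=1_{\overline x}.$$
The least value of $\|R\|\,\|\overline R\|$ is the intrinsic dimension $d(x)$, and a solution is \emph{standard} if $\|R\|^2=\|\overline R\|^2=d(x)$. For irreducible $x$ this just means $\|R\|=\|\overline R\|$.

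In Section 7, and only there, we use two facts from \cite[Section 3]{LR}. Standardness is preserved on exchanging $R$ and $\overline R$ and on forming product solutions. A standard solution has the trace property, and in particular
\begin{equation}\label{trace}
R^*\circ\big(1_{\overline x}\otimes(M^*\circ M)\big)\circ R=M\circ M^*,\qquad M\in(x,\iota).
\end{equation}

\section{The main results}

\begin{theorem}\label{thmB}
Let $x$ be an object of a tensor $C^*$--category, let $\eps=\pm1$, and suppose that $R\in(\iota,x^2)$ satisfies $(R^*\otimes1_x)\circ(1_x\otimes R)=\eps1_x$. Let $Q\in M_n(\C)$ satisfy $Q\overline Q=\eps I$ and $\Tr(Q^*Q)=\|R\|^2$.
\begin{description}
\item{a)} $B_u(Q)$ acts ergodically on a unital $C^*$--algebra, with $\overline L_{u^k}=(\iota,x^k)$ for all $k\geq0$ and $\overline L_r=R$ for $r=\sum_ie_i\otimes Q^*e_i$.
\item{b)} If $\|R\|^2\geq2$, a suitable $2\times2$ matrix $Q$ gives such an action of $S_qU(2)$, where $0<|q|\leq1$, $|q+q^{-1}|=\|R\|^2$, and $q>0$ exactly when $\eps=-1$.
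\item{c)} If the solution $(R,\eps R)$ is standard, then $m(u^k)=\dim(\iota,x^k)$ for all $k$.
\end{description}
\end{theorem}

\begin{theorem}\label{thmA}
Let $R,\overline R$ solve the conjugate equations for an object $x$ of a tensor $C^*$--category. Let $Q\in M_n(\C)$ be positive and invertible, with
$$\Tr(Q)=\Tr(Q^{-1})=\|R\|^2=\|\overline R\|^2 .$$
\begin{description}
\item{a)} $A_u(Q)$ acts ergodically on a unital $C^*$--algebra, with $\overline L_{w(u,\overline u)}=(\iota,w(x,\overline x))$ for every word $w$ in two letters.
\item{b)} If the solution is standard, then $m(w(u,\overline u))=\dim(\iota,w(x,\overline x))$ for all $w$.
\end{description}
\end{theorem}

In \cite{PR} the two statements on $m$ carry the hypothesis $m(u)=\dim(\iota,x)$, which the proof, at the end of Section 8 there, treats as equivalent to standardness. Example \ref{counter} shows that this hypothesis is too weak.

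The two theorems are proved together.

\section{Comparing two solutions of the conjugate equations}

We use an alphabet with an involution $a\mapsto\overline a$. Let $H_a=\C^n$ for each letter, and let $d=\|R\|^2$.
\begin{itemize}
\item For Theorem \ref{thmB} there is one letter $a=\overline a$. Put $x_a=x$, $R_a=R$, $u_a=u$ and $j_a=Q^*c$.
\item For Theorem \ref{thmA} there are two letters $+$ and $-$, exchanged by the involution, and $\eps=1$. Put $x_+=x$, $x_-=\overline x$, $R_+=\overline R$, $R_-=R$, $u_+=u$, $u_-=\overline u$, $j_+=Q^{1/2}c$ and $j_-=j_+^{-1}$.
\end{itemize}
In both cases $\cQ$ is universal for unitary matrices $u_a$ such that $u_a$, $u_{\overline a}$ and $j_a$ satisfy \eqref{conjrep}. The arrows $R_a\in(\iota,x_a\otimes x_{\overline a})$ obey
\begin{equation}\label{rel}
(R_a^*\otimes1)\circ(1\otimes R_{\overline a})=\eps1_{x_a},\qquad R_a^*\circ R_a=d .
\end{equation}
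The hypotheses on $Q$ say that $j_{\overline a}j_a=\eps$ and $\Tr(j_a^*j_a)=d$. These are precisely the relations \eqref{rel} for the vectors $r_a=\sum_ie_i\otimes j_ae_i\in H_a\otimes H_{\overline a}$.

For a word $w$, let $x_w$, $H_w$ and $u_w$ be the corresponding tensor products. Let $\overline w$ be the reversed word with barred letters, and put $\eps_w=\eps^{|w|}$. Define the product solutions by $R_\emptyset=1_\iota$ and $R_{vw}=(1_v\otimes R_w\otimes1_{\overline v})\circ R_v$. By induction,
\begin{equation}\label{zigzag}
(R_w^*\otimes1_w)\circ(1_w\otimes R_{\overline w})=\eps_w1_w=(1_w\otimes R_{\overline w}^*)\circ(R_w\otimes1_w).
\end{equation}
The same holds for the vectors $r_w$ built from the $r_a$. Explicitly, $r_w=\sum_ie_i\otimes j_we_i$, where $j_{vw}(\xi\otimes\eta)=j_w\eta\otimes j_v\xi$. We have $j_{\overline w}j_w=\eps_w$, and $u_{\overline w}$ is conjugate to $u_w$ through $j_w$.

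A \emph{cup} inserts a pair $a\overline a$ at some place in a word, and a \emph{cap} deletes such a pair. A \emph{diagram} from $v$ to $w$ is a finite sequence of cups and caps leading from $v$ to $w$. Reading a cup as $1\otimes R_a\otimes1$ and a cap as its adjoint, we give each formal linear combination $f$ of such diagrams a value $f_x\in(x_v,x_w)$. Using $r_a$ instead gives a value $f_H:H_v\to H_w$. Let $\cD(v,w)$ be the space of all the operators $f_H$. These spaces form a category $\cD$ closed under tensor products and adjoints.

\begin{lemma}\label{functor}
The rule $\mu(f_H)=f_x$ is a well defined tensor $^*$--functor on $\cD$.
\end{lemma}

\begin{proof}
Suppose that a cup is immediately followed by a cap. According as they share two letters, one or none, they can be replaced by the scalar $d$, by the scalar $\eps$, or by a cap followed by a cup. By \eqref{rel} and the interchange law, these moves preserve both values. Each move lowers the number of pairs consisting of a cup and a later cap. So every diagram reduces to a multiple of one in which all caps come before all cups. From $\emptyset$ to $\emptyset$ the only such diagram is the empty one, so there the two values agree.

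Now let $f$ lead from $v$ to $w$ with $f_H=0$. Let $g$ be the combination of diagrams from $\emptyset$ to $w\overline v$ given by $(f\otimes1_{\overline v})\circ R_v$. Then
$$\|g_x\|^2=(g^*g)_x=(g^*g)_H=\|g_H\|^2=0,$$
and $f_x=\eps_v(1_w\otimes R_{\overline v}^*)\circ(g_x\otimes1_v)=0$ by \eqref{zigzag}. Hence $\mu$ is well defined, and it evidently preserves the operations.
\end{proof}

Put $\cD_w=\cD(\emptyset,w)\subset H_w$ and let $P=P_w$ be the orthogonal projection onto this subspace. For $f\in\cD(v,w)$ we have $f\cD_v\subset\cD_w$ and $f^*\cD_w\subset\cD_v$, so
\begin{equation}\label{nat}
P_wf=fP_v .
\end{equation}
By \eqref{zigzag}, the map $S\mapsto(S\otimes1)r_w$ is a bijection from $B(H_w,H_v)$ to $H_{v\overline w}$ that carries $\cD(w,v)$ onto $\cD_{v\overline w}$. Every operator $S:H_w\to H_v$ therefore determines a unique $E(S)\in\cD(w,v)$ with
\begin{equation}\label{defE}
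(E(S)\otimes1)r_w=P(S\otimes1)r_w .
\end{equation}

\begin{lemma}\label{pos}
Let $\xi_k\in H_{w_k}$ for $k=1,\dots,p$. Then $\big(E(\xi_k\xi_l^*)\big)_{k,l}$ is a positive element of the $C^*$--algebra $\cB$ of matrices $(f_{kl})$ with $f_{kl}\in\cD(w_l,w_k)$.
\end{lemma}

\begin{proof}
Let $y$ be any word. By \eqref{zigzag}, each $\zeta\in\cD_{wy}$ has the form $(1_w\otimes g)r_w$ with $g\in\cD(\overline w,y)$. So for $S:H_w\to H_v$, equations \eqref{nat} and \eqref{defE} give
$$P(S\otimes1_y)\zeta=(1_v\otimes g)P(S\otimes1)r_w=(E(S)\otimes1_y)\zeta .$$
Now $\cB$ acts on $V_y=\bigoplus_k\cD_{w_ky}$ through the operators $f_{kl}\otimes1_y$. The last identity says that our matrix acts as the compression to $V_y$ of the positive operator $\xi\xi^*\otimes1_y$, where $\xi=\bigoplus_k\xi_k$. The direct sum of these representations over $y=\overline w_1,\dots,\overline w_p$ is faithful, since $(f_{kl}\otimes1)r_{w_l}=0$ forces $f_{kl}=0$. Hence the matrix is positive in $\cB$.
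\end{proof}

\section{The $C^*$--algebra of a pair of solutions}

Let $\cF=\bigoplus_w(x_w,\iota)\otimes H_w$, the algebraic direct sum over all words, and write $[M,\xi]$ for an elementary tensor. This is an associative algebra with unit $I=[1_\iota,1]$ under the product
$$[M,\xi]\,[N,\eta]=[M\otimes N,\xi\otimes\eta].$$

By \eqref{zigzag}, for each $M\in(x_w,\iota)$ there is exactly one $M^\bullet\in(x_{\overline w},\iota)$ with
\begin{equation}\label{bullet}
(1_w\otimes M^\bullet)\circ R_w=M^*,\qquad\text{namely}\qquad M^\bullet=\eps_wR_{\overline w}^*\circ(1_{\overline w}\otimes M^*).
\end{equation}
Uniqueness and the definition of $R_{vw}$ give $(M\otimes N)^\bullet=N^\bullet\otimes M^\bullet$. Taking the adjoint of the second formula and comparing it with the first gives $M^{\bullet\bullet}=\eps_wM$. The maps $j_w$ have the same two properties, so
$$[M,\xi]^*=[M^\bullet,j_w\xi]$$
makes $\cF$ a $^*$--algebra. From \eqref{bullet} we also get, for $M\in(x_v,\iota)$, $N\in(x_w,\iota)$ and $f\in\cD(w,v)$,
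\begin{equation}\label{pair}
(M\otimes N^\bullet)\circ\mu\big((f\otimes1)r_w\big)=M\circ\mu(f)\circ N^* .
\end{equation}

Let $\cJ$ be the span of the differences $[M\circ\mu(f),\xi]-[M,f\xi]$ with $f$ in $\cD$. It is a two-sided ideal, because $\mu$ is a tensor functor. For $M,N\in(x_w,\iota)$, equation \eqref{pair} with $f=1$ gives
\begin{equation}\label{row}
\sum_i[M,e_i]\,[N,e_i]^*=[M\otimes N^\bullet,r_w]\equiv(M\circ N^*)I\pmod\cJ .
\end{equation}

\begin{proposition}\label{state}
The linear functional $h[M,\xi]=M\circ\mu(P\xi)$ on $\cF$ is unital and positive, and vanishes on $\cJ$.
\end{proposition}

\begin{proof}
Clearly $h(I)=1$, and $h(\cJ)=0$ by \eqref{nat}. Let $X=\sum_k[M_k,\xi_k]$ with $\xi_k\in H_{w_k}$. Since $\xi_k\otimes j_{w_l}\xi_l=(\xi_k\xi_l^*\otimes1)r_{w_l}$, equations \eqref{defE} and \eqref{pair} give
$$h(XX^*)=\sum_{k,l}M_k\circ\mu\big(E(\xi_k\xi_l^*)\big)\circ M_l^* .$$
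By Lemma \ref{pos}, $E(\xi_k\xi_l^*)=\sum_mb_{mk}^*b_{ml}$ for some $(b_{ml})\in\cB$. Therefore
$$h(XX^*)=\sum_m\Big\|\sum_l\mu(b_{ml})\circ M_l^*\Big\|^2\geq0 .\qedhere$$
\end{proof}

Consider the unital $^*$--representations of $\cF$ on pre-Hilbert spaces that annihilate $\cJ$. The GNS representation of $h$ is one of them. By \eqref{row}, each of them takes $[M,e_i]^*$ to an operator of norm at most $\|M\|$, and these elements span $\cF$. The supremum of the operator norms is thus a finite $C^*$--seminorm that dominates $|h|$.

Let $\cC$ be the separated completion of $\cF$ in this seminorm. It is a nonzero unital $C^*$--algebra, and $h$ extends to a state on it. Every unital $^*$--homomorphism from $\cF$ to a $C^*$--algebra that vanishes on $\cJ$ factors through $\cC$. We keep the notation $[M,\xi]$ in $\cC$, and define $T_M:H_w\to\cC$ by $T_M(\xi)=[M,\xi]$. Then
\begin{equation}\label{TM}
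T_M\circ f=T_{M\circ\mu(f)}\qquad\text{for $f$ in $\cD$.}
\end{equation}

\section{The ergodic action and its spectral spaces}

We first apply the construction to the quantum group itself.

\begin{lemma}\label{haar}
There is a state $\omega$ on $\cQ$ such that, for all $S:H_w\to H_v$,
$$(\id\otimes\omega)\big(u_v(S\otimes I)u_w^*\big)=E(S).$$
Moreover $(u_w,u_v)=\cD(w,v)$.
\end{lemma}

\begin{proof}
Carry out Section 5 with $x_a=H_a$ and $R_a=r_a$, so that $\mu$ is the identity. In the resulting $C^*$--algebra, let $z_a$ be the matrix with entries $[e_i^*,e_k]$. Thus $(M\otimes\id)z_a(\xi)=[M,\xi]$ for every functional $M$ on $H_a$.

By \eqref{row}, $z_az_a^*=1$. By \eqref{bullet}, $\sum_i(e_i^*)^\bullet\otimes e_i^*=\eps r_{\overline a}^*$, so
$$(z_a^*z_a)_{kl}=[\eps r_{\overline a}^*,\,j_ae_k\otimes e_l]=\eps\langle j_{\overline a}j_ae_k,e_l\rangle I=\delta_{kl}I .$$
Hence $z_a$ is unitary. Equation \eqref{bullet} also says that $M^\bullet(j_a\xi)=\overline{M\xi}$. Consequently $M^\bullet\otimes\id$ takes both $z_{\overline a}(j_a\xi)$ and $(j_a\otimes{}^*)z_a(\xi)$ to $[M,\xi]^*$. As $M^\bullet$ runs through all functionals, the $z_a$ satisfy \eqref{conjrep}.

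By universality there is a unital $^*$--homomorphism on $\cQ$ taking each $u_a$ to $z_a$, and hence $(u_w)_{ik}$ to $[e_i^*,e_k]$ for every word $w$. Its composition with $h$ is a state $\omega$ with $(\id\otimes\omega)(u_w)=P_w$.

Next, \eqref{conjrep} for $u_w$ gives
\begin{equation}\label{frob}
u_{v\overline w}\big((S\otimes1)r_w\big)=\sum_{m,i}e_m\otimes j_we_i\otimes\big(u_v(S\otimes I)u_w^*\big)_{mi}.
\end{equation}
Applying $\id\otimes\omega$ and comparing with \eqref{defE} proves the formula for $E(S)$.

Taking $S=1$ in \eqref{frob} shows that each $r_a$ is an invariant vector. Intertwiners of unitary representations are closed under composition, tensor products and adjoints, so $\cD(w,v)\subset(u_w,u_v)$. Conversely, if $S$ is an intertwiner then the formula gives $S=E(S)\in\cD(w,v)$.
\end{proof}

We return to a general $x$.

\begin{proposition}\label{action}
There is an ergodic action $\delta$ on $\cC$ such that, for every word $w$,
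$$L_{u_w}=\{T_M:M\in(x_w,\iota)\}.$$
\end{proposition}

\begin{proof}
Define a linear map $\delta:\cF\to\cC\otimes\cQ$ by $\delta[M,\xi]=(T_M\otimes\id)u_w(\xi)$. It is unital and multiplicative because $u_{vw}=u_v\otimes u_w$. It preserves adjoints by \eqref{conjrep}. It vanishes on $\cJ$ by \eqref{TM}, since $\cD$ consists of intertwiners. So it factors through $\cC$. The identity $(\delta\otimes\id)\delta=(\id\otimes\Delta)\delta$ holds because $u_w$ is a representation, and the density condition follows from
$$\sum_k\delta[M,e_k]\,\big(I\otimes(u_w)_{ik}^*\big)=[M,e_i]\otimes I .$$
Thus $\delta$ is an action, and each $T_M$ lies in $L_{u_w}$.

For the reverse inclusion, consider the Banach space of all linear maps $T:H_w\to\cC$, with norm $\|\sum_iT(e_i)T(e_i)^*\|^{1/2}$. By \eqref{row}, $M\mapsto T_M$ is isometric, so its range $K$ is closed. Define a continuous operator $\Pi$ on this Banach space by
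$$(\Pi T)(e_i)=\sum_k(\id\otimes\omega)\Big(\delta(T(e_k))\,\big(I\otimes(u_w)_{ik}^*\big)\Big).$$
Since $u_w$ is unitary, $\Pi$ fixes every element of $L_{u_w}$. On the other hand, for $N\in(x_v,\iota)$ and $S:H_w\to H_v$, Lemma \ref{haar} and \eqref{TM} give
$$\Pi(T_N\circ S)=T_N\circ E(S)=T_{N\circ\mu(E(S))}\in K .$$
The maps $T_N\circ S$ span all the linear maps from $H_w$ into the image of $\cF$, so they span a dense subspace. Hence $\Pi$ takes values in $K$, and $L_{u_w}=K$. For the empty word, this says that the fixed points are the scalars.
\end{proof}

By Proposition \ref{action} and \eqref{row}, the map $A\mapsto\overline{T_{A^*}}$ is a unitary from $(\iota,x_w)$ onto $\overline L_{u_w}$. Under this identification, \eqref{TM} shows that $\overline L_f$ is composition with $\mu(f)$ for every intertwiner $f$. In particular $\overline L_{r_a}=R_a$. Multiplication in $\cC$ corresponds to the tensor product of arrows. Part a) of both theorems is now proved.

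For Theorem \ref{thmB} b), take $q$ as stated there and
$$Q=|q|^{-1/2}\begin{pmatrix}0&1\\-q&0\end{pmatrix}.$$
Then $Q\overline Q=-{\rm sgn}(q)I=\eps I$ and $\Tr(Q^*Q)=|q+q^{-1}|=\|R\|^2$. The relation $uQ^*=Q^*u^c$ amounts to $u_{22}=u_{11}^*$ and $u_{12}=-qu_{21}^*$. Together with unitarity of $u$, this is the definition of $S_qU(2)$.

\section{Quantum multiplicities}

For the choice $j=j_w$, the definition of the involution gives $JT_M=T_{M^\bullet}$. By \eqref{bullet},
$$\|M^\bullet\|^2=R_{\overline w}^*\circ\big(1_{\overline w}\otimes(M^*\circ M)\big)\circ R_{\overline w}.$$
If the given solution is standard, so is the product solution $(R_{\overline w},\eps_wR_w)$ for $x_w$. Then $\|M^\bullet\|=\|M\|$ by \eqref{trace}, so $J$ is antiunitary. The quantity \eqref{sing} thus attains its least possible value, and $m(u_w)=\dim(\iota,x_w)$. This gives Theorem \ref{thmB} c) and Theorem \ref{thmA} b).

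Finally, we show that in neither theorem can standardness be replaced by the condition $m(u)=\dim(\iota,x)$.

\begin{example}\label{counter}
Take the category of $\mathbb Z_2$--graded Hilbert spaces and even operators. Let $x=\overline x$ have an orthonormal basis $\phi_0,\phi_1,\phi_2$, with $\phi_0$ even and $\phi_1,\phi_2$ odd. For $t>1$ put
$$R=\overline R=\phi_0\otimes\phi_0+t\,\phi_1\otimes\phi_2+t^{-1}\phi_2\otimes\phi_1 .$$
This is a solution with $\eps=1$ and $d=1+t^2+t^{-2}>2$, so both theorems apply with suitable $2\times2$ matrices $Q$. The space $(\iota,x)$ is one dimensional, so $m(u)=1=\dim(\iota,x)$ by \eqref{sing}.

Let $w$ be a word of length two, so that $\dim(\iota,x_w)=5$. The unit vectors $M_i=(\phi_i\otimes\phi_i)^*\in(x_w,\iota)$, $i=1,2$, satisfy
$$M_i\circ R=0,\qquad M_1^\bullet=t^{-2}M_2,\qquad M_2^\bullet=t^2M_1 .$$
By polar decomposition, every conjugate of $u_w$ is unitarily equivalent to $u_{\overline w}$. In computing $m(u_w)$ it therefore suffices to take $j=f^{-1}j_w$, where $f$ is an invertible element of $(u_{\overline w},u_{\overline w})=\cD(\overline w,\overline w)$. For this choice $JT_M=T_{M^\bullet\circ\mu(f)}$.

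The reduction in the proof of Lemma \ref{functor} shows that $f$ is a scalar $\lambda$, plus possibly a multiple of an operator $r_ar_a^*$. Since $f$ is invertible, $\lambda\neq0$. As $M_i\circ R=0$, we obtain
$$JT_{M_1}=\lambda t^{-2}T_{M_2},\qquad JT_{M_2}=\lambda t^2T_{M_1}.$$
So for every choice of $j$, the largest singular value of $J$ is at least $t^4$ times the smallest. By \eqref{sing},
$$m(u_w)^2\geq25+(t^4-t^{-4})^2>\big(\dim(\iota,x_w)\big)^2 .$$
\end{example}

\end{document}
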